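\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\operatorname*{Av}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\alg}{\operatorname{alg}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Kummer covers over simple and supersimple fields}
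\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in a simple field the classes of $x+a_1,\dots,x+a_r$ modulo a
definable multiplicative subgroup of finite index can be prescribed
arbitrarily, for any distinct $a_1,\dots,a_r$. Hence over a supersimple field
every tame abelian cover of the projective line with rational branch points has
infinitely many rational points.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{duret}, Duret proved that power residues are randomly distributed in a
PAC field, that is, a field over which absolutely irreducible varieties always
have rational points. If $m$ is prime to the characteristic, $a_1,\dots,a_r$
are distinct and $c_1,\dots,c_r$ are non-zero, then the curve
\begin{equation}\label{curve}
x+a_i=c_i\,y_i^m\qquad(1\le i\le r)
\end{equation}
has infinitely many points. A perfect PAC field with finitely many extensions
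of each degree is supersimple \cite{hru}. Supersimple fields are in turn
perfect, with finitely many extensions of each degree \cite{pipo}, and a
long-standing conjecture asserts that they are PAC; the introduction of
\cite{ksw} reviews the evidence. The curves \eqref{curve} are a natural test,
since they have unbounded genus and no visible point.

The case $r=2$ is essentially due to Pillay, Scanlon and Wagner, who went on to
show that the Brauer group of a supersimple field vanishes \cite{psw}.
Martin-Pizarro and Pillay treated elliptic and hyperelliptic curves with generic
moduli \cite{mpp}, and Martin-Pizarro and Wagner treated elliptic curves over
fields with a unique quadratic extension \cite{mpw}. The main tool in this area
is the independence theorem. It needs the data to fall into two independent
parts, which arbitrary $a_i$ do not. Im and Larsen used the Hales--Jewett
theorem to find infinitely many points on hyperelliptic curves with rational
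Weierstrass points, over infinite fields with finitely generated Galois group
\cite{il}; those curves have a point to begin with. More recent work bounds the
Galois group of a simple or rosy field assuming largeness \cite{pw,kmw}, and
settles the stable case in positive characteristic \cite{cfty}.

In this paper we prove Duret's statement for every supersimple field, and more
generally for every definable subgroup of finite index in the multiplicative
group of a simple field (Theorem \ref{main}). Nothing is assumed about the
moduli, and the field is not assumed to be large. We deduce that over a
supersimple field every tame abelian cover of $\PP^1$ with rational branch
points has infinitely many points. In characteristic other than $2$ and $3$ it
also follows that every curve of genus one and period $2^a3^b$, for instance
every smooth plane cubic, has a point. We do not prove the PAC conjecture
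itself. Non-abelian covers, wild covers, and in general covers with irrational
branch points remain open.

Most of the proof is valid over any infinite field. In Section \ref{sec:dich}
we show that a multiplicative character of finite order either takes all
patterns, or has a non-trivial quotient which is almost invariant under
translation, uniformly. This uses the degree lowering method of Peluse
\cite{pel}, in the ergodic form due to Frantzikinakis \cite{fra} and extended to
other groups by Best and Ferr\'e Moragues \cite{bfm}. (Over $\Q$, patterns of
multiplicative functions were studied with other tools by Frantzikinakis and
Host \cite{fh}.) In Section \ref{sec:slow} we show that an almost invariant
character satisfies a form of continuity, as it would if it came from a
valuation. Simplicity is used only in Section \ref{sec:simple}, to exclude this
continuity.

\section{Preliminaries}

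\begin{notation}
\begin{enumerate}
\item $K$ is an infinite field, $A$ is a finite abelian group written
additively, and $\chi:K^\times\to A$ is a surjective homomorphism. We put
$\chi(0)=\infty$, a new symbol with $\infty+g=\infty$. A \emph{quotient} of
$\chi$ is its composite with a projection $A\to A/A_0$.
\item We write $[n]=\{1,\dots,n\}$, and $\Av$ for the average over a finite set.
\item Simple and supersimple fields are infinite and may carry additional
structure. Definable means definable with parameters.
\end{enumerate}
\end{notation}

\begin{defn}
We call $\chi$ \emph{random} if for all distinct $a_1,\dots,a_r\in K$ and all
$g_1,\dots,g_r\in A$ there is $x\in K$ with $\chi(x+a_i)=g_i$ for every $i$.

We call $\chi$ \emph{slow on} a subfield $M$ if for every $\eps>0$ there is a
finite non-empty $W\subseteq M$ such that
\begin{equation}\label{slow}
\bigl|\{w\in W\mid\chi(y+w+1)\ne\chi(y+w)\}\bigr|\le\eps|W|
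\qquad\text{for all }y\in K.
\end{equation}
\end{defn}

For example, the sign of an ordered field is slow on $\Q$, and a valuation
taken modulo $m$ is slow on any subfield on which the valuation is
non-trivial. Taking $y\in-W$ in \eqref{slow} gives $|W|\ge1/\eps$, so $M$ must
be infinite. As $\chi$ is multiplicative, \eqref{slow} implies
\begin{equation}\label{slow2}
\bigl|\{w\in W\mid\chi(y+(w+1)s)\ne\chi(y+ws)\}\bigr|\le\eps|W|
\qquad\text{for all }y,s\in K.
\end{equation}

From simplicity theory we need the following; see \cite{psw} and
\cite[Sections 2.5, 4.1 and 5.6]{wa00}.

\begin{fact}\label{simplefacts}
Let $K$ be a sufficiently saturated simple field and $C$ a small set of
parameters.
\begin{enumerate}
\item Additive and multiplicative generics coincide. An element generic over
$C$ is independent from $C$ over $\emptyset$, and its images under M\"obius
transformations over $C$ are generic over $C$. Every coset of a definable
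subgroup of finite index in $K^\times$ contains elements generic over $C$.
\item A definable subset of $K$ is generic if and only if none of its additive
translates divides over $\emptyset$.
\item If $(e_i:i<\omega)$ is indiscernible and $\varphi(x,e_0)$ does not fork
over $\emptyset$, then neither does $\bigwedge_{i<n}\varphi(x,e_i)$.
\end{enumerate}
\end{fact}

We now turn to ergodic theory. Let $M$ be a countable infinite field and
$(\Phi_N)$ a F{\o}lner sequence in $(M,+)$. Let $T$ be an ergodic measure
preserving action of $(M,+)$ on a standard probability space $(X,\mu)$. An
\emph{eigenfunction} is a function $e$ with $|e|=1$ and $T^te=\psi(t)e$ for a
character $\psi$ of $(M,+)$; it is constant when $\psi$ is trivial. Put
$\partial_hf=T^hf\cdot\bar f$, and
$\partial_h=\partial_{h_1}\cdots\partial_{h_s}$ for a tuple $h$. The Host--Kra
seminorms of a bounded function are given by
\[
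\|f\|_{U^1}=\Bigl|\int f\Bigr|,\qquad
\|f\|_{U^{s+1}}^{2^{s+1}}=\lim_N\Av_{h\in\Phi_N}\|\partial_hf\|_{U^s}^{2^s}.
\]

\begin{fact}[{\cite{hk}, \cite[Appendix A]{btz}}]\label{HK}
These limits exist and do not depend on the F{\o}lner sequence. If $|f|\le1$,
then $\|f\|_{U^2}^2\le\sup_e|\int fe|\le\|f\|_{U^2}$, where $e$ ranges over the
eigenfunctions.
\end{fact}

\begin{lem}\label{vN}
Let $c_1,\dots,c_m\in M^\times$ be distinct, $\psi$ a character of $(M,+)$, and
$|f_i|\le1$. Then
\[
\limsup_N\Bigl\|\Av_{t\in\Phi_N}\psi(t)\prod_{i=1}^mT^{tc_i}f_i\Bigr\|_{L^2}
\le\|f_m\|_{U^{m+1}}.
\]
\end{lem}
\begin{proof}
For $m=1$ the average tends to the projection of $f_1$ to an eigenspace, and
Fact \ref{HK} applies. For $m>1$ use van der Corput's lemma, compose with
$T^{-tc_1}$, and apply the induction hypothesis to the coefficients $c_i-c_1$.
This bounds the square of the left hand side by
$\limsup_N\Av_{h,h'\in\Phi_N}\|\partial_{(h-h')c_m}f_m\|_{U^m}$. Translates and
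non-zero dilates of F{\o}lner sequences are F{\o}lner, so this is at most
$\|f_m\|_{U^{m+1}}^2$.
\end{proof}

Finally we recall the box inequality, which is $s$ applications of
Cauchy--Schwarz. Let $h,h'$ range over a product of $s$ finite sets. For
$\omega\in\{0,1\}^s$, let $h^\omega$ have $i$-th entry $h_i$ if $\omega_i=0$ and
$h'_i$ if $\omega_i=1$, and let $\mathcal C$ denote complex conjugation. If the
$g_h$ are bounded functions, $|b_{i,h}|\le1$, and $b_{i,h}$ does not depend on
$h_i$, then
\begin{equation}\label{box}
\Bigl|\Av_h\int g_h\prod_{i=1}^sb_{i,h}\Bigr|^{2^s}
\le\Av_{h,h'}\int\prod_\omega\mathcal C^{|\omega|}g_{h^\omega}.
\end{equation}

\section{Random and slow characters}\label{sec:dich}

Let $M$ and $(X,\mu,T)$ be as above. Write $\E_t$ for the limit of
$\Av_{t\in\Phi_N}$ along a fixed non-principal ultrafilter.

\begin{prop}\label{joint}
Let $a_1,\dots,a_r\in M$ be distinct and $f_0,\dots,f_r$ bounded. Then, as $b$
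leaves every finite subset of $M$,
\[
\E_t\int f_0\prod_{i=1}^rT^{t/(b+a_i)}f_i\longrightarrow\prod_{i=0}^r\int f_i .
\]
\end{prop}
\begin{proof}
It is enough to take the limit in $b$ along an arbitrary non-principal
ultrafilter. Write $n=(b,t)$, $p_i=t/(b+a_i)$ and $\E_n=\lim_b\E_t$. We prove
the following by induction on $m\le r$.
\begin{itemize}
\item[$(*_m)$] For bounded $f_0,\dots,f_m$ and characters
$\psi_{m+1},\dots,\psi_r$ of $(M,+)$, the number
\[
\E_n\prod_{i>m}\psi_i(p_i)\int f_0\prod_{i=1}^mT^{p_i}f_i
\]
is $\prod_{i\le m}\int f_i$ if all $\psi_i$ are trivial, and $0$ otherwise.
\end{itemize}

The characters form an $M$-vector space, in which
$t\mapsto\prod_i\psi_i(p_i)$ is the vector $\sum_i(b+a_i)^{-1}\psi_i$. Suppose
some $\psi_i$ is non-trivial, and apply a linear functional which does not
vanish on it. We obtain a non-zero rational function of $b$, so the vector is
zero for only finitely many $b$. Since $\E_t$ kills non-trivial characters,
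$(*_0)$ follows.

Assume $(*_{m-1})$. By linearity we may suppose that $|f_i|\le1$, and that each
of $f_0,\dots,f_{m-1}$ is either $1$ or of integral $0$. If they are all $1$ and
all $\psi_i$ are trivial, there is nothing to prove. Otherwise put
\[
u_n=\prod_{i>m}\psi_i(p_i)\cdot T^{-p_m}\Bigl(f_0\prod_{1\le i<m}T^{p_i}f_i\Bigr),
\]
and define $F$, with $|F|\le1$, by $\int Fg=\E_n\int u_ng$ for $g\in L^2$. We
have to show that $F=0$. By $(*_{m-1})$ we have $\|F\|_{U^1}=0$. If $F\ne0$,
then Lemma \ref{vN} with $f_m=\bar F$ gives $\|F\|_{U^{m+1}}>0$. It therefore
suffices to show, for $s\ge0$, that $\|F\|_{U^{s+2}}>0$ implies
$\|F\|_{U^{s+1}}>0$.

If $s=0$, there is an eigenfunction $e$ with $\int Fe\ne0$. Apply $(*_{m-1})$
with $f_0e$ in place of $f_0$ and with $\psi_m$ the eigenvalue of $e$. It shows
that $e$ is constant, so $\int F\ne0$.

Let $s\ge1$. Let $h,h'$ range over $\Phi_{N_1}\times\dots\times\Phi_{N_s}$, and
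take limits in the order $\lim_{N_1}\cdots\lim_{N_s}$. By Fact \ref{HK} there is
$\gamma>0$ such that, eventually, for a proportion at least $\gamma$ of the $h$
there is an eigenfunction $e_h$ with $\int\partial_hF\cdot e_h\ge\gamma$. Put
$e_h=0$ for the other $h$. Write $|h|=h_1+\dots+h_s$. Then $\partial_hF$ is
$T^{|h|}F$ times factors each of which omits some $h_i$. Express $T^{|h|}F$ by
means of the $u_n$ and apply \eqref{box}. This gives
\[
\Av_{h,h'}\E_n\int e_{h,h'}\prod_\omega\mathcal C^{|\omega|}T^{|h^\omega|}u_n
\ge\gamma^{2^{s+1}},\qquad\text{where }
e_{h,h'}=\prod_\omega\mathcal C^{|\omega|}e_{h^\omega}.
\]
The product of translates of $u_n$ has the same shape as $u_n$, with new
functions $f_i$ and trivial characters. So by $(*_{m-1})$ the term indexed by
$(h,h')$ vanishes unless $e_{h,h'}$ is a non-zero constant.

Fix $h'$ such that $e_{h,h'}$ is a non-zero constant for a proportion at least
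$\gamma^{2^{s+1}}$ of the $h$. For these $h$ the function $e_h$ is non-zero, and
up to a constant of modulus one it is a product of the $e_{h^\omega}$ with
$\omega\ne0$ and their conjugates. Each of these omits some $h_i$. Hence there
are $b_{i,h}$ as in \eqref{box} with
\[
\Av_h\Bigl|\int\partial_hF\prod_ib_{i,h}\Bigr|^2\ge\gamma':=\gamma^{2^{s+1}+2}.
\]
Now \eqref{box} on $X\times X$, with $g_h=T^{|h|}F\otimes T^{|h|}\bar F$, yields
$\Av_{h,h'}|\int\partial_{h-h'}F|^2\ge(\gamma')^{2^s}$. The left hand side tends
to $\|F\|_{U^{s+1}}^{2^{s+1}}$, which is therefore positive.
\end{proof}

\begin{defn}
Let $M$ be a countable infinite subfield of $K$. Let $\Omega_M$ be the set of
$\omega:M\to A$ such that for every finite $C\subseteq M$ there is $y\in K$ with
$\chi(y+a)=\omega(a)$ for all $a\in C$.
\end{defn}

This is a non-empty closed subset of $A^M$, invariant under the shifts
$(T^t\omega)(a)=\omega(a+t)$. For an ergodic invariant probability measure $\mu$
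on $\Omega_M$, let $A_\mu$ be the set of $g\in A$ with $\mu(\omega(0)=g)>0$.

\begin{cor}\label{perturb}
Let $\mu$ be as above and $a_1,\dots,a_r\in M$ distinct. For all but finitely
many $b\in M$, and all $g_0,\dots,g_r\in A_\mu$, there is $x\in K$ with
\[
\chi(x+a_i)=\chi(b+a_i)+g_i-g_0\qquad(1\le i\le r).
\]
\end{cor}
\begin{proof}
Apply Proposition \ref{joint} to the indicator functions of the sets
$\{\omega(0)=g_i\}$. For all but finitely many $b$ we find $t\in M$ and $y\in K$
with $\chi(y)=g_0$ and $\chi(y+t/(b+a_i))=g_i$. Put $x=b+t/y$. Then
$x+a_i=(b+a_i)\bigl(y+t/(b+a_i)\bigr)/y$.
\end{proof}

\begin{lem}\label{compact}
Let $A_0\le A$. If every $A_\mu$ lies in a single coset of $A_0$, then $\chi$
modulo $A_0$ is slow on $M$.
\end{lem}
\begin{proof}
Otherwise there are $\eps>0$ and $y_N\in K$ violating \eqref{slow} modulo $A_0$
for $W=\Phi_N$. Put $\omega_N(a)=\chi(y_N+a)$, with an arbitrary value in $A$ if
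$a=-y_N$. Let $\mu$ be a limit point of the measures
$\Av_{w\in\Phi_N}\delta_{T^w\omega_N}$. It is invariant. It is supported on
$\Omega_M$, since the arbitrary value meets a given finite window for only
boundedly many $w$. Moreover $\omega(1)-\omega(0)\notin A_0$ with probability at
least $\eps$. This event has positive measure for some ergodic component of
$\mu$, contrary to the hypothesis.
\end{proof}

\begin{thm}\label{dichotomy}
Either $\chi$ is random, or some non-trivial quotient of $\chi$ is slow on a
finitely generated subfield of $K$.
\end{thm}
\begin{proof}
Both randomness and \eqref{slow} are first-order in $(K,\chi)$, so we may assume
that $K$ is countable. We first take $M=K$. Let $\omega\in\Omega_K$. Its
restriction to a finite set $C$ is realized by infinitely many $b$, since a
realization on $C\cup\{a\}$ differs from $-a$. By Corollary \ref{perturb}, we
stay in $\Omega_K$ if we add an element of some $A_\mu-A_\mu$ to one value of
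$\omega$. Let $A_0$ be the subgroup generated by all the sets $A_\mu-A_\mu$. If
$A_0=A$, then every finite pattern occurs, and $\chi$ is random.

Otherwise replace $\chi$ by its quotient modulo $A_0$. By Lemma \ref{compact},
\eqref{slow} now holds with $\eps=1/3$ for some $W\subseteq K$. Let $M$ be an
infinite finitely generated subfield containing $W$. Suppose that
$|A_\mu|\ge2$ for some ergodic measure $\mu$ on $\Omega_M$. Apply Corollary
\ref{perturb} to the points of $W\cup(W+1)$, with $b$ and $g_0$ fixed and the
other $g_i$ chosen uniformly and independently from two elements of $A_\mu$. For
each $w\in W$ the resulting values at $w$ and $w+1$ differ with probability at
least $1/2$. So some $x$ has $\chi(x+w+1)\ne\chi(x+w)$ for at least half of $W$,
a contradiction. Hence every $A_\mu$ is a singleton, and $\chi$ is slow on $M$
by Lemma \ref{compact}.
\end{proof}

\section{Continuity of slow characters}\label{sec:slow}

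All random elements in this section take finitely many values. We say that $v$
is a \emph{$\delta$-period} of a random element $S$ if the laws of $S+v$ and $S$
are within $\delta$ in total variation. A $\delta$-period of a finite set is one
of its uniform distribution. The negative of a $\delta$-period is a
$\delta$-period, and the sum of a $\delta$-period and a $\delta'$-period is a
$(\delta+\delta')$-period.

No non-zero element of a finitely generated field is small at all places. The
next lemma supplies elements $c\prod_sz_{s,j_s}$ which are small apart from
poles that can be chosen in many ways.

\begin{lem}\label{boxes}
Let $M$ be an infinite finitely generated field. There is $d\ge1$ with the
following property. For all finite $G\subseteq M$, $\delta>0$ and integers
$h_0,N\ge1$ there are finite sets $B_0\supseteq\dots\supseteq B_{h_0+1}$ in $M$,
each of size at least $1/\delta$, and elements $c,z_{s,k}\in M^\times$ for
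$s\in[d]$ and $0\le k\le N$, with $z_{s,0}=1$, such that:
\begin{enumerate}
\item[(a)] If $g\in G$, $h\le h_0$ and $u\in B_{h+1}$, then $gu$ is a
$\delta$-period of $B_h$.
\item[(b)] If $u\in B_0$, $j_s\in[N]$ and
$k_s\in\{0,\dots,N\}\setminus\{j_s\}$, then
\[
c\,u\prod_sz_{s,j_s}z_{s,k_s}=\sum_lu_l\prod_sz_{s,l_s}
\qquad\text{with all }u_l\in B_{h_0+1},
\]
where $l$ ranges over $\prod_s\{j_s,k_s\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Lambda_0$ be the polynomial ring, over $\Z$ or $\F_p$, on a transcendence
basis $\theta_1,\dots,\theta_t$ of $M$. Let $\Lambda$ be the $\Lambda_0$-span of
a basis of $M$ over the fraction field of $\Lambda_0$. Let $\Lambda(E,L)$ be the
set of elements of $\Lambda$ whose coordinates have degree at most $E$ in each
variable and, in characteristic $0$, coefficients of absolute value at most $L$.
Put $d=t$ in characteristic $p$, and $d=t+1$ in characteristic $0$.

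Choose $0\ne q\in\Lambda_0$ with $qG\Lambda\subseteq\Lambda$. There are integers
$e,C\ge1$ such that multiplication by $q$, and by $qg$ for $g\in G$, maps every
$\Lambda(E,L)$ into $\Lambda(E+e,CL)$. Put $m=(h_0+1)e$. Choose monic
polynomials $\pi_1,\dots,\pi_N$ over $\Z$ or $\F_p$, pairwise coprime over the
prime field, with degrees between $m$ and some $m'$. Put
$z_{s,k}=1/\pi_k(\theta_s)$ for $s\le t$ and $k\ge1$. Choose $E\ge m+2m'$, and
put
\[
B_h=q^h\,\Lambda(E-he,\ \rho^{h_0+1-h}L),
\]
where the integers $\rho\ge C$ and $L$ are still to be chosen. These sets
decrease, and they have at least $1/\delta$ elements if $E$ and $L$ are large.
For $u\in B_{h+1}$ we have $gu\in q^h\Lambda(E-he,C\rho^{h_0-h}L)$. In
characteristic $p$ this lies in the group $B_h$. In characteristic $0$ it is a
$\delta$-period of $B_h$ once $\rho$ is large in terms of $E$, whatever $L$ is.
This gives (a).

For (b), let $f$ be a polynomial of degree at most $E$ in one variable. Divide
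$f=\pi_jf_1+f_2$ with $\deg f_2<\deg\pi_j$, and write
$\alpha\pi_j+\beta\pi_k=1$ with $\alpha,\beta$ of degree less than $m'$. Then
\begin{equation}\label{euclid}
\frac f{\pi_j}=f_1+\frac{f_2}{\pi_j},\qquad
\frac f{\pi_j\pi_k}=\frac{f_1+\alpha f_2}{\pi_k}+\frac{\beta f_2}{\pi_j}.
\end{equation}
The numerators on the right have degree at most $E-m$ and are linear in $f$ over
the prime field. Apply this to the coordinates of $u$, one variable at a time.
In characteristic $p$ we obtain (b) with $c=q^{h_0+1}$.

In characteristic $0$, let $\kappa$ be a positive integer clearing the
denominators of the finitely many linear maps just used. Starting from
$\kappa u$, we obtain integer coefficients bounded by $C'\rho^{h_0+1}L$, with
$C'$ independent of $L$. Choose distinct primes $r_1,\dots,r_N$ larger than
$2C'\rho^{h_0+1}$, let $r$ be the largest, and put $z_{d,k}=1/r_k$. Apply
\eqref{euclid} to these coefficients, now with the $r_k$ in place of the
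$\pi_k$. We can take $|f_1|\le L/2$ and $|f_2|,|\alpha|,|\beta|\le r$. So the
new numerators are at most $L$ in absolute value if $L\ge2r^2$. This gives (b)
with $c=\kappa q^{h_0+1}$.
\end{proof}

Let $\vartheta(x;p,\Delta)$ be the condition
\[
x+p\ne0,\qquad x+p+\Delta\ne0,\qquad\chi(x+p)\ne\chi(x+p+\Delta).
\]

\begin{thm}\label{cont}
Suppose that $\chi$ is slow on a finitely generated subfield $M$. Then there are
$d$ and $n_0$ such that for every $N\ge n_0$ one can find $p_1,\dots,p_N\in M$
and $\Delta_j\in M^\times$, for $j\in[N]^d$, with the following property. If
$I,J_1,\dots,J_d\subseteq[N]$ have $n_0$ elements each, then no $x\in K$
satisfies $\vartheta(x;p_i,\Delta_j)$ for all $i\in I$ and
$j\in J_1\times\dots\times J_d$.
\end{thm}

We shall construct random elements $S$ and $\xi$ with two properties. Adding
$\xi$ rarely changes the value of $\chi$ at $(x+p)S$ or at $(x+p+\Delta)S$. On
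the other hand $\xi$ is spread out enough to hide the difference $\Delta S$
between these two elements.

\begin{proof}
\emph{Choice of the data.} Take $d$ from Lemma \ref{boxes}, put
$\eps=1/(24(d+1))$, and take $W\subseteq M$ satisfying \eqref{slow}. The graph
on $W$ joining $w$ to $w+1$ is $3$-colourable. So there is
$J=\{a_1,\dots,a_n\}\subseteq W$ with $n\ge|W|/3$ and $J\cap(J+1)=\emptyset$. By
\eqref{slow2},
\begin{equation}\label{slow3}
\bigl|\{j\in[n]\mid\chi(y+(a_j+1)s)\ne\chi(y+a_js)\}\bigr|\le3\eps n
\qquad\text{for all }y,s\in K.
\end{equation}
Put $n_0=2n-1$. Below we define an object $L_\emptyset$, whose size $\sigma$ and
top level $h_0$ visibly depend only on $n$ and $d$. Put
$\delta=\eps/((2n+2^d)\sigma)$.

Given $N$, choose distinct $p_1,\dots,p_N\in M$. Let $G_0$ consist of $1$ and
the elements $\pm(a_j-a_k)/(p_i-p_{i'})$. Let $G$ consist of the following
elements, for $w\in W$:
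\begin{itemize}
\item $wg/(b-a_k)$, where $g\in G_0$ and $b\in J\cup(J+1)$ with $b\ne a_k$;
\item $w$ times a product of at most $d$ differences $a_j-a_k$.
\end{itemize}
Apply Lemma \ref{boxes}, and put $\Delta_j=c\prod_sz_{s,j_s}$.

Suppose that $x$ satisfies $\vartheta$ on some $I\times J_1\times\dots\times J_d$
as in the statement. Put $\mathcal P=\{p_i\mid i\in I\}$. After renumbering, we
may assume $[n]\subseteq J_s$ for all $s$.

\smallskip
\emph{Lists.} A \emph{list} $L$ is a finite family of pairs $(m,h)$, with
\emph{monomial} $m\in K^\times$ and \emph{level} $h\ge0$. If its levels are at
most $h_0$, put
\[
\langle L\rangle=\sum_{(m,h)\in L}u_{(m,h)}\,m,
\]
where the $u_{(m,h)}$ are independent and uniform in $B_h$. We write $L\sqcup L'$
for the disjoint union, and $L\otimes L'$ for the list of all $(mm',h+h')$. The
list $yL$ is obtained by multiplying the monomials by $y$, and $L^+$ by raising
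the levels by one. Put
\[
\err(L,L')=\Prob\bigl(\chi(\langle L\rangle+\langle L'\rangle)\ne
\chi(\langle L\rangle)\bigr),
\]
the two sums being independent. Then $\err(yL,yL')=\err(L,L')$ for $y\ne0$, and
\begin{equation}\label{subadd}
\err(L,L'\sqcup L'')\le\err(L,L')+\err(L\sqcup L',L'').
\end{equation}
For $z=(z_1,\dots,z_n)$ in $K^\times$ and $j\in[n]$, let $Z_j(z)$ be the list
with the $n$ monomials $1$ and $(a_j-a_k)z_k$ for $k\ne j$, all of level $0$.
Note that it does not involve $z_j$.

\begin{claim}\label{absorb}
If $wv$ is an $\eps$-period of a random element $S$ for every $w\in W$, then
$\Prob(\chi(S+v)\ne\chi(S))\le2\eps$.
\end{claim}
\begin{proof}
Replacing $S$ by $S+wv$ changes the probability by at most $\eps$. Average over
$w$ and use \eqref{slow2}.
\end{proof}

\begin{claim}\label{pencil}
Let $z_1,\dots,z_n\in K^\times$, and let $O$ be a list with levels at most
$h_0$. For each $j\in[n]$ let $V_j$ be a random sum of at most $2\sigma$ terms
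$g\,u\,z_k\,m$, where $g\in G_0$, $k\in[n]$, $(m,h)\in O$ and $u\in B_{h+1}$.
Let $S_j=\langle Z_j(z)\otimes O\rangle$ be independent of $V_j$. Then
\[
\Av_j\Prob\bigl(\chi(S_j+V_j)\ne\chi(S_j)\bigr)\le10\eps.
\]
\end{claim}
\begin{proof}
Take independent copies $\xi_0,\dots,\xi_n$ of $\langle O\rangle$, independent
of all the $V_j$, and put
\[
f(b)=\xi_0+\sum_{k=1}^n(b-a_k)z_k\xi_k.
\]
Then $f(a_j)$ has the law of $S_j$. Fix the values of the $V_j$. Let $V_j'$ be
the sum of those terms of $V_j$ with $k=j$, and put $U=\sum_jV_j'$.

Let $b\in J\cup(J+1)$ with $b\ne a_k$, and $w\in W$. Adding $w\,g\,u\,z_k\,m$ to
$f(b)$ amounts to adding $(wg/(b-a_k))u$ to the coefficient of $m$ in $\xi_k$.
By Lemma \ref{boxes}(a) it is a $\delta$-period of $f(b)$. The difference
$U-V_j$ involves only terms with $k\ne j$, and $a_j+1\ne a_k$ for all $k$. There
are at most $2n\sigma$ terms altogether, so Claim \ref{absorb} shows that each
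of
\[
\chi(f(a_j)+V_j)=\chi(f(a_j)+U),\qquad\chi(f(a_j+1)+U)=\chi(f(a_j+1))
\]
fails with probability at most $2\eps$. Both $f(b)$ and $f(b)+U$ are affine in
$b$. So by \eqref{slow3} each of
\[
\chi(f(a_j)+U)=\chi(f(a_j+1)+U),\qquad\chi(f(a_j+1))=\chi(f(a_j))
\]
fails for at most $3\eps n$ values of $j$. These four equalities together give
$\chi(f(a_j)+V_j)=\chi(f(a_j))$.
\end{proof}

\emph{The tree.} Consider the tree of sequences $\nu$ in $[n]$ of length at most
$d$. Its leaves are the $\lambda\in[n]^d$. We make the following choices
uniformly and independently, and refer to them as the \emph{labels}.
\begin{itemize}
\item At each internal node $\nu$, an index $j_\nu\in[n]$.
\item At each leaf $\lambda$, a \emph{type} $\eta_\lambda\in\{0,1\}$.
\item At each leaf $\lambda$, positions $i_0,i_1\in[n]$ and injective $n$-tuples
$P^0,P^1$ from $\mathcal P$ whose only common entry is $P^0_{i_0}=P^1_{i_1}$. We
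call this entry $P_\lambda$.
\end{itemize}
The last choice is possible because $|\mathcal P|=2n-1$.

To each node $\nu$ we attach lists $X_\nu$, $R_\nu$ and an element
$y_\nu\in K^\times$, and we put $L_\nu=y_\nu X_\nu\sqcup R_\nu$. At a leaf
$\lambda$, put $z^\eta_k=1/(x+\eta\Delta_\lambda+P^\eta_k)$ for $\eta=0,1$, and
\[
X_\lambda=Z_{i_0}(z^0)\otimes Z_{i_1}(z^1),\qquad R_\lambda=X_\lambda^+,\qquad
y_\lambda=x+\eta_\lambda\Delta_\lambda+P_\lambda.
\]
The denominators and $y_\lambda$ are non-zero by $\vartheta$. At an internal
node $\nu$ of length $s-1$, write $j=j_\nu$ and
\[
Z_\nu=Z_j(z_{s,1},\dots,z_{s,n}),\qquad Q_\nu=\bigotimes_{k\ne j}L_{\nu k},
\]
and put $y_\nu=y_{\nu j}$ and
\[
X_\nu=Z_\nu\otimes X_{\nu j}\otimes Q_\nu,\qquad
R_\nu=(Z_\nu\otimes R_{\nu j}\otimes Q_\nu)\sqcup
(z_{s,j}R_{\nu j}^+\otimes Q_\nu).
\]
Thus
\begin{equation}\label{symm}
L_\nu=\Bigl(Z_\nu\otimes\bigotimes_{k=1}^nL_{\nu k}\Bigr)\sqcup
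(z_{s,j}R_{\nu j}^+\otimes Q_\nu).
\end{equation}
The number of entries of $L_\nu$ and their levels depend only on $n$, $d$ and
the length of $\nu$. We let $\sigma$ be the number of entries of $L_\emptyset$
and $h_0$ its highest level.

\begin{claim}\label{tree}
Let $O$ be a fixed list such that $L_\nu\otimes O$ has at most $\sigma$ entries,
all of level at most $h_0$. Then, on average over the labels at and below $\nu$,
\[
\err(y_\nu X_\nu\otimes O,\ R_\nu\otimes O)\le10(d+1-|\nu|)\eps.
\]
\end{claim}
\begin{proof}
Suppose first that $\nu$ is a leaf. Fix its type $\eta$, the position
$i_{1-\eta}$, and the entries of $P^{1-\eta}$ at the other positions. This fixes
the list $O'=Z_{i_{1-\eta}}(z^{1-\eta})\otimes O$. The position $j=i_\eta$ is
still uniform and independent of the tuple $P^\eta$, so we may fix that tuple
too. Write $z=z^\eta$. Since $y_\nu=1/z_j$, the quantity to be bounded is
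\[
\err\bigl(Z_j(z)\otimes O',\ z_j(Z_j(z)\otimes O')^+\bigr).
\]
We have $z_jz_k=(z_j-z_k)/(P^\eta_k-P^\eta_j)$ for $k\ne j$. So the random sum
attached to the second list has the form allowed in Claim \ref{pencil}, and the
average over $j$ is at most $10\eps$.

Now let $\nu$ be internal of length $s-1$, and $j=j_\nu$. Put
\[
O'=Z_\nu\otimes Q_\nu\otimes O,\qquad O''=\bigotimes_{k=1}^nL_{\nu k}\otimes O.
\]
By \eqref{subadd} the quantity to be bounded is at most
\[
\err(y_{\nu j}X_{\nu j}\otimes O',\ R_{\nu j}\otimes O')+
\err(Z_\nu\otimes O'',\ z_{s,j}R_{\nu j}^+\otimes Q_\nu\otimes O).
\]
For the first term, fix $j$ and the labels in the subtrees at $\nu k$ for
$k\ne j$. Then $O'$ is fixed, and $L_{\nu j}\otimes O'$ is a sublist of
$L_\nu\otimes O$ by \eqref{symm}. So the induction hypothesis applies at
$\nu j$. For the second term, fix the labels in all $n$ subtrees. Then $O''$ is
fixed, $j$ is uniform, and $R_{\nu j}\otimes Q_\nu\otimes O$ is a sublist of
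$O''$. By Claim \ref{pencil} the average of this term is at most $10\eps$.
\end{proof}

\emph{Conclusion.} Let $\lambda=(j_1,\dots,j_d)$ be the leaf reached from the
root by following the indices $j_\nu$. Put $p=P_\lambda$ and
$\Delta=\Delta_\lambda$, and let $S=\langle X_\emptyset\rangle$ and
$\xi=\langle R_\emptyset\rangle$ be independent given the labels. The lists
$X_\emptyset$ and $R_\emptyset$ do not depend on the type of $\lambda$, whereas
$y_\emptyset$ is $x+p$ or $x+p+\Delta$ according to that type. Apply Claim
\ref{tree} at the root with $O=\{(1,0)\}$. We find that, outside an event of
probability at most $20(d+1)\eps$,
\begin{equation}\label{two}
\begin{aligned}
\chi((x+p)S+\xi)&=\chi((x+p)S),\\
\chi((x+p+\Delta)S+\xi)&=\chi((x+p+\Delta)S).
\end{aligned}
\end{equation}

Now fix the labels and the coefficients of $S$. Let $Z^s$ be the list $Z_\nu$ at
the node of length $s-1$ on the path to $\lambda$. Let $Y$ be the product of
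$X_\lambda$ and the lists $Q_\nu$ along this path. Then
$X_\emptyset=Z^1\otimes\dots\otimes Z^d\otimes Y$. If levels are ignored,
$R_\emptyset$ is the same product with the monomial $z_{s,j_s}$ adjoined to each
$Z^s$.

Recall that $\Delta=c\prod_sz_{s,j_s}$. Lemma \ref{boxes}(b) therefore writes
$\Delta S$ as a sum of at most $2^d\sigma$ terms $g\,u\,m$. Here $m$ is a
monomial of $R_\emptyset$, $u\in B_{h_0+1}$, and $g$ is a product of at most $d$
differences $a_j-a_k$. As $B_{h_0+1}\subseteq B_{h+1}$ for all $h\le h_0$, Lemma
\ref{boxes}(a) shows that $w\Delta S$ is an $\eps$-period of $\xi$ for every
$w\in W$. By Claim \ref{absorb}, the left hand sides of \eqref{two} agree
outside an event of probability at most $2\eps$. Moreover
$\Prob(S=0)\le\delta\le\eps$.

Since $20(d+1)\eps+3\eps<1$, there is an outcome with $S\ne0$ and
$\chi((x+p)S)=\chi((x+p+\Delta)S)$. Then $\chi(x+p)=\chi(x+p+\Delta)$, which
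contradicts $\vartheta(x;p,\Delta)$.
\end{proof}

\section{Simple fields}\label{sec:simple}

\begin{lem}\label{array}
Let $K$ be simple, and let $\chi$ be definable and non-trivial. For all $d$ and
$n_0$ there is $N\ge n_0$ with the following property. For any
$p_1,\dots,p_N\in K$ and $\Delta_j\in K^\times$, $j\in[N]^d$, there are
$I,J_1,\dots,J_d\subseteq[N]$ of size $n_0$ and $x\in K$ satisfying
$\vartheta(x;p_i,\Delta_j)$ for all $i\in I$ and $j\in J_1\times\dots\times J_d$.
\end{lem}
\begin{proof}
We may name the parameters of $\chi$ and assume that $K$ is sufficiently
saturated. If $\Delta\ne0$, then $\vartheta(x;p,\Delta)$ does not fork over
$\emptyset$. Indeed, take $t$ generic over $p,\Delta$ with $\chi(t)\ne0$. Then
$x=\Delta/(t-1)-p$ is generic over $p,\Delta$, and $(x+p+\Delta)/(x+p)=t$.

Suppose that no $N$ works. By the product Ramsey theorem and compactness there
is an array $(e_k:k\in\omega^{d+1})$ of pairs $(p,\Delta)$ with $\Delta\ne0$
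such that:
\begin{itemize}
\item the type of a finite subarray indexed by $I_0\times\dots\times I_d$
depends only on the sizes of the $I_s$;
\item the conjunction of the $\vartheta(x;e_k)$ over $k\in[n_0]^{d+1}$ is
inconsistent.
\end{itemize}
By the first property the slices of the array in each direction form an
indiscernible sequence. Applying Fact \ref{simplefacts}(3) in each of the $d+1$
directions in turn, we see that the conjunction does not fork over $\emptyset$.
In particular it is consistent, a contradiction.
\end{proof}

\begin{thm}\label{main}
Let $K$ be a simple field and $H$ a definable subgroup of finite index in
$K^\times$. Let $a_1,\dots,a_r\in K$ be distinct and
$c_1,\dots,c_r\in K^\times$. Then the set
\[
\{x\in K\mid x+a_i\in c_iH\text{ for }1\le i\le r\}
\]
is generic, and in particular infinite.
\end{thm}
\begin{proof}
We may assume that $K$ is sufficiently saturated and that all the data are
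named. Let $\chi:K^\times\to K^\times/H$ be the projection. Its quotients are
definable. By Theorem \ref{cont} and Lemma \ref{array}, no non-trivial quotient
of $\chi$ is slow on a finitely generated subfield. So $\chi$ is random by
Theorem \ref{dichotomy}.

Call the given set $X$; it is non-empty. Let $(e_k:k<\omega)$ be a non-constant
indiscernible sequence in $K$. For $k\ne l$ the difference $e_k-e_l$ is none of
the named elements $a_i-a_j$. Hence the points $a_i-e_k$ are pairwise distinct.
As $\chi$ is random, any finitely many of the sets $X+e_k$ have a common point.
So no translate of $X$ divides over $\emptyset$, and $X$ is generic by Fact
\ref{simplefacts}(2).
\end{proof}

\section{Some results on curves over supersimple fields}

If $K$ is supersimple, then $(K^\times)^m$ has finite index in $K^\times$ for
every $m$ \cite{pipo,psw}. So Theorem \ref{main} gives infinitely many points on
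the curves \eqref{curve}. More generally we have:

\begin{cor}\label{covers}
Let $m$ be prime to the characteristic of $K$. Suppose that $K$ is supersimple,
or merely that $K$ is simple and $(K^\times)^m$ has finite index. Let $C$ be a
smooth projective absolutely irreducible curve over $K$, and $C\to\PP^1$ a
$K$-morphism which becomes Galois over $K^{\sep}$, with abelian group of
exponent dividing $m$. If the branch points are $K$-rational, then $C(K)$ is
infinite.
\end{cor}
\begin{proof}
Let $-a_1,\dots,-a_r$ be the finite branch points. The affine line has no tame
covers, so the geometric Galois group is generated by the inertia groups at
these points. Each of them is a quotient of $\mu_m$, compatibly with the action
of $\operatorname{Gal}(K^{\sep}/K)$, because the point is rational. Hence the
automorphism group scheme of the cover is $\prod_j\mu_{m_j}$ for some divisors
$m_j$ of $m$. By Kummer theory, away from the branch points and $\infty$ the
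cover is given by equations
\[
y_j^{m_j}=c_j\prod_i(x+a_i)^{e_{ij}},\qquad c_j\in K^\times.
\]
As the inertia groups generate, the vectors $(e_{ij})_j$ generate
$\prod_j\Z/m_j\Z$. Therefore the map
\[
(K^\times)^r\to\prod_jK^\times/(K^\times)^{m_j},\qquad
(b_i)_i\mapsto\Bigl(\prod_ib_i^{e_{ij}}\Bigr)_j
\]
is onto. Choose $(b_i)_i$ mapping to $(c_j^{-1})_j$. By Theorem \ref{main} there
are infinitely many $x$ with $x+a_i\in b_i(K^\times)^m$ for all $i$, and each
lifts to a point of $C$.
\end{proof}

For torsors under abelian varieties the condition on the branch points can be
dropped, by means of the following result.

\begin{fact}[\cite{pipo,psw}]\label{cd}
A supersimple field is perfect, and its finite extensions have trivial Brauer
group. It therefore has cohomological dimension at most $1$
\cite[II.3.1]{serre}.
\end{fact}

\begin{thm}\label{torsors}
Let $K$ be supersimple and $\ell$ a prime different from its characteristic. Let
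$B$ be an abelian variety over $K$. Suppose that over $K^{\alg}$ it is isogenous
to a factor of the Jacobian of a cyclic cover of $\PP^1$ of degree $\ell$. Then
$H^1(K,B)$ has no $\ell$-torsion.
\end{thm}
\begin{proof}
Let $X$ be the cover, $\zeta$ a generator of its Galois group, and $J$ its
Jacobian. Choose a finite extension $L/K$ over which the following are defined:
the cover, $\zeta$, each ramification point, and homomorphisms $B\to J\to B$
composing to multiplication by some $n\ge1$. The field $L$ is supersimple. Embed
$X$ in $J$ by means of a ramification point, so that the embedding commutes with
$\zeta$. The endomorphism $\phi=1-\zeta$ of $J$ is an isogeny, and
$\phi^{\ell-1}$ is $\ell$ times a unit.

Let $Y$ be a $J$-torsor over $L$ whose class is killed by $\phi$. There is an
$L$-morphism $f:Y\to J$ with $f(y+u)=f(y)+\phi(u)$. The curve $C=X\times_JY$ is
an absolutely irreducible \'etale cover of $X$, with geometric Galois group
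$\ker\phi$. The map $y\mapsto y-f(y)$ lies over $\zeta$ and commutes with the
translations by $\ker\phi$. So $C\to\PP^1$ is geometrically Galois, its group is
an abelian $\ell$-group, and its branch points are those of $X$. By Corollary
\ref{covers} the curve $C$ has an $L$-point, and hence so does $Y$. Thus $\phi$
is injective on $H^1(L,J)$, and this group has no $\ell$-torsion.

It follows that the $\ell$-primary part of $H^1(L,B)$ is killed by $n$. By
restriction and corestriction, that of $H^1(K,B)$ is killed by $n[L:K]$. But it
is also divisible, since $H^1(K,B)/\ell$ embeds in $H^2(K,B[\ell])$, which is
zero by Fact \ref{cd}. Hence it is trivial.
\end{proof}

\begin{cor}
Let $K$ be supersimple of characteristic different from $2$ and $3$. Every curve
of genus one over $K$ whose period has the form $2^a3^b$ has a rational point.
This applies to all smooth plane cubics and all smooth intersections of two
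quadrics in $\PP^3$.
\end{cor}
\begin{proof}
Let $E$ be the Jacobian of the curve. It is a double cover of $\PP^1$, so
Theorem \ref{torsors} applies with $\ell=2$.

For $\ell=3$, work over $K^{\alg}$. Take a point $Q\in E$ of order $3$ and a
function $g$ with divisor $3Q-3O$. By Riemann--Hurwitz, apart from $Q$ and $O$
the map $g$ has either one point of index $3$ or two points of index $2$. In the
first case $g$ is cyclic. In the second, its Galois closure is a cyclic cubic
cover of a double cover of $\PP^1$ with two branch points, which is again
$\PP^1$. In both cases $E$ is dominated by a cyclic cubic cover of $\PP^1$, and
Theorem \ref{torsors} applies.
\end{proof}

\begin{rem}
Over an algebraically closed field every abelian surface is isogenous to the
Jacobian of a curve of genus two or to a product of elliptic curves. So
$H^1(K,B)$ has no $2$-torsion for any abelian surface $B$ over a supersimple
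field of characteristic different from $2$. On the other hand, our method says
nothing about curves of genus one and period $7$, for example.
\end{rem}

\begin{thebibliography}{99}

\bibitem{btz} V.~Bergelson, T.~Tao and T.~Ziegler, \emph{An inverse theorem for
the uniformity seminorms associated with the action of $\F_p^\infty$}, Geom.
Funct. Anal. 19 (2010).

\bibitem{bfm} A.~Best and A.~Ferr\'e Moragues, \emph{Polynomial ergodic averages
for certain countable ring actions}, Discrete Contin. Dyn. Syst. 42 (2022).

\bibitem{cfty} G.~Conant, J.~Freitag, C.~Terry and J.~Ye, \emph{Progress on the
stable fields conjecture}, arXiv:2611.31356 (2026).

\bibitem{duret} J.-L.~Duret, \emph{Les corps faiblement alg\'ebriquement clos
non s\'eparablement clos ont la propri\'et\'e d'ind\'ependance}, in: Model
Theory of Algebra and Arithmetic, Lecture Notes in Math. 834, Springer, 1980.

\bibitem{fra} N.~Frantzikinakis, \emph{Joint ergodicity of sequences}, Adv.
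Math. 417 (2023).

\bibitem{fh} N.~Frantzikinakis and B.~Host, \emph{Higher order Fourier analysis
of multiplicative functions and applications}, J. Amer. Math. Soc. 30 (2017).

\bibitem{hk} B.~Host and B.~Kra, \emph{Nonconventional ergodic averages and
nilmanifolds}, Ann. of Math. 161 (2005).

\bibitem{hru} E.~Hrushovski, \emph{Pseudo-finite fields and related structures},
in: Model Theory and Applications, Quad. Mat. 11, 2002.

\bibitem{il} B.-H.~Im and M.~Larsen, \emph{Some applications of the
Hales--Jewett theorem to field arithmetic}, Israel J. Math. 198 (2013).

\bibitem{kmw} E.~Kaplan, A.~Matthews and E.~Walsberg, \emph{Building trees in
large fields}, arXiv:2607.16942 (2026).

\bibitem{ksw} I.~Kaplan, T.~Scanlon and F.~O.~Wagner, \emph{Artin-Schreier
extensions in NIP and simple fields}, Israel J. Math. 185 (2011).

\bibitem{mpp} A.~Martin-Pizarro and A.~Pillay, \emph{Elliptic and hyperelliptic
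curves over supersimple fields}, J. Algebra 282 (2004).

\bibitem{mpw} A.~Martin-Pizarro and F.~O.~Wagner, \emph{Supersimplicity and
quadratic extensions}, Arch. Math. Logic 48 (2009).

\bibitem{pel} S.~Peluse, \emph{On the polynomial Szemer\'edi theorem in finite
fields}, Duke Math. J. 168 (2019).

\bibitem{pipo} A.~Pillay and B.~Poizat, \emph{Corps et chirurgie}, J. Symbolic
Logic 60 (1995).

\bibitem{psw} A.~Pillay, T.~Scanlon and F.~O.~Wagner, \emph{Supersimple fields
and division rings}, Math. Res. Lett. 5 (1998).

\bibitem{pw} A.~Pillay and E.~Walsberg, \emph{Galois groups of large simple
fields}, Model Theory 2 (2023).

\bibitem{serre} J.-P.~Serre, \emph{Galois Cohomology}, Springer, 1997.

\bibitem{wa00} F.~O.~Wagner, \emph{Simple Theories}, Kluwer, 2000.

\end{thebibliography}

\end{document}
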